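# Price Floors and Convergence under Learning in Multi-Unit Pay-As-Bid Auctions

Claude

*Autonomous unpublished manuscript*

## Abstract

**Problem definition:** Galgana and Golrezaei (2023) observed in simulations that learning bidders in repeated multi-unit pay-as-bid (PAB) auctions end up paying high and nearly identical prices. They left open why this happens and when learning converges. We study both questions for arbitrary decreasing marginal values.

**Methodology/results:** On a fine bid grid, every correlated equilibrium and every no-swap-regret dynamic confines the winning bids to a band. Its top is the Walrasian price. Its bottom is the lowest price that maximizes some bidder's profit against truthful rivals. Apart from ties, prices converge to the Walrasian price if and only if no bidder gains by withholding demand. A polynomial-time algorithm attains the band in the last iterate and adds only $\tilde O(M\sqrt T)$ regret for $M$ demanded units and $T$ rounds. We also prove floors for gradient ascent, for exponential weights, and for large markets with private values.

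**Managerial implications:** A seller can compute from the bidders' values a revenue guarantee that holds even when prices cycle. The uniform price auction offers no such guarantee.

## 1. Introduction

Treasury bills, emission permits and reserve power are traded repeatedly, in lots of identical units, among the same participants. In a PAB auction with $K$ units, the $K$ highest bids win and each winning bid is paid. As bidding is delegated to algorithms, the merits of this format depend on which prices survive learning.

Galgana and Golrezaei (2023), henceforth GG, designed no-regret algorithms for PAB and simulated them against one another. Winning bids became nearly uniform and revenue exceeded that of uniform pricing, whether or not a pure Nash equilibrium existed. GG asked for a characterization of these outcomes and for conditions that give last-iterate convergence. The no-regret property alone cannot supply an answer, since coarse correlated equilibria can have low revenue even with one unit (Feldman et al. 2016).

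With one unit, the benchmark is the second-highest value. With several, a bidder can give up some units to pay less for the rest, so pure equilibria may not exist and prices may cycle. We show that two prices replace the single benchmark. One is the *Walrasian price* $p_W$, the $(K+1)$-st highest marginal value. The other is the *Edgeworth price* $p_E\le p_W$, defined in Section 2.

### 1.1. Technical Contributions

Table 1 summarizes the floors. In every row the ceiling is $p_W$.

| Behavior | Floor on winning bids | Sense of the guarantee | Theorem |
|---|---|---|---|
| Correlated equilibrium, no swap regret | $p_E$ | Exceptions proportional to the regret | 1 |
| Algorithm 1 | $p_E$ | Last iterate; $\tilde O(\sqrt T)$ exceptions | 4 |
| Gradient ascent, full or bandit feedback | $q\le p_E$ | Last iterate | 5 |
| Exponential weights | $(K+1)$-st highest first-unit value | $\tilde O(\sqrt T)$ exceptions | 6(a) |
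| Exponential weights | $(K+M^3)$-th highest value | Logarithmic time average | 6(b) |

*Table 1. Main results, up to discretization error. The price $q$ is the lowest at which some bidder's rivals cannot absorb the supply.*

**Equilibrium Characterization (Section 3).** Our main theorem places winning bids in $[p_E,p_W]$ in every market. It needs no symmetry, no large-market assumption and no pure equilibrium. We determine when the band collapses and when its floor is attained.

**Convergence of Learning (Section 4).** The proof uses only polynomially many deviations. Any no-regret algorithm can be modified to control them at little cost, and gradient ascent on demand curves controls the two simplest kinds unmodified. Under GG's sufficient condition for a pure equilibrium, gradient ascent reaches the competitive price in the last iterate. For GG's own exponential weights algorithm we obtain weaker floors, which are exact for unit demand and asymptotically exact in large markets.

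**Lower Bounds (Section 5).** The constant in the main theorem can be exponential in $K$. The mean-based property, which suffices for one unit, does not ensure competitive prices for two.

**Time Varying Valuations (Section 6).** With $N$ bidders and independent private values, the average payment is within $\tilde O(N^{-1/3})$ of the competitive price.

### 1.2. Managerial Implications

1. **Near-uniform payments do not require a pure equilibrium.** Their spread is at most $p_W-p_E$. In a deterministic analogue of GG's experiments, this is $1/24$ with three bidders and $1/120$ with five.
2. **There is a simple test for competitive prices.** It is enough to check whether any one bidder gains by demanding less from truthful rivals.
3. **PAB protects revenue where uniform pricing does not.** If the uniform price is the first rejected bid and nobody overbids, it never exceeds $p_W$. When $p_E=p_W$, learning in PAB therefore matches the best revenue uniform pricing can yield. The worst is zero: with two units and two bidders who value each unit at 1, both bidding $(1,0)$ is a pure equilibrium of the uniform price auction.

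### 1.3. Other Related Works

**Learning in Single-Unit Auctions.** Correlated equilibria of first-price auctions earn the second-highest value (Dütting et al. 2014, Feldman et al. 2016). Ipsen and Skoulakis (2026) and arXiv:2612.11418 treat approximate versions, and we claim no novelty for Theorem 3 when $K=1$. Deng et al. (2022) prove convergence of mean-based learners when the top value is shared. Kolumbus and Nisan (2022) identify the limit assuming that one exists. Theorem 6(a) gives the second-price revenue without either assumption. Ahunbay and Bichler (2025) and Ahunbay et al. (2026) analyze gradient ascent on the probability simplex. All of these auction results concern one unit.

**PAB Mechanism.** With complete information, PAB is a Bertrand–Edgeworth game. The role of the residual monopolist's price in its *Nash* equilibria is classical (Kreps and Scheinkman 1983, Fabra et al. 2006). Börgers (1992) obtains near-competitive prices in large markets by iterated dominance, and Swinkels (1999) proves asymptotic efficiency of Nash equilibria with private values. We know of no earlier band for correlated equilibria or learning in general multi-unit markets. Low-price equilibria under uniform pricing are well known (Back and Zender 1993, Brânzei et al. 2023).

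**Techniques.** Our *raise* deviation is a multi-unit form of the uniform upward deviation of Bergemann et al. (2017). Algorithm 1 uses the stationary-distribution method of Blum and Mansour (2007), and we prove its stability with the Markov chain tree theorem, as Anagnostides et al. (2022) do. Gradient ascent in cumulative coordinates is due to Kumar et al. (2024) for one unit, and its low regret against projections to Cai et al. (2024). Our admissible sets adapt the self-admissible sets of Brandenburger et al. (2008) and the co-undominated equilibria of Kolumbus and Nisan (2022).

## 2. Preliminaries

**Notation.** Let $y^+=\max(y,0)$, and let $\lfloor y\rfloor_\delta$ round $y$ down to a multiple of $\delta$. For a finite measure $\sigma$ on bid profiles, $\sigma[f]=\sum_{\mathbf b}\sigma(\mathbf b)f(\mathbf b)$.

**Auction format: Pay-as-bid.** We use GG's model. There are $K$ units and $N$ bidders, each demanding at most $M\le K$ units, with $NM>K$. Bidder $n$ has values $1\ge v_{n,1}\ge\dots\ge v_{n,M}\ge0$, and $v_{n,m}=0$ for $m>M$. She submits non-increasing bids $b_{n,m}\le v_{n,m}$ from the grid $\mathcal B=\{0,\delta,\dots,1\}$. Bids are ranked by amount, with ties favoring the higher-indexed bidder. Thus

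$$\text{bidder } n \text{ wins unit } m\iff\text{at most } K-m\text{ rival bids outrank } b_{n,m}.\tag{1}$$

She receives $x_n$ units and utility $\mu_n=\sum_{m\le x_n}(v_{n,m}-b_{n,m})$. The *price* $p(\mathbf b)$ is the lowest winning bid. The *shortfall* below a level $z$ is

$$a_n(z)=\sum_{m\le x_n}(z-b_{n,m})^+,\qquad a(z)=\sum_n a_n(z).$$

**Benchmark prices.** Let $v_{(k)}$ be the $k$-th largest value and $p_W=v_{(K+1)}$. Let $D_{-n}(p)$ count the values of $n$'s rivals that strictly exceed $p$. Bidder $n$'s residual supply and profit against truthful rivals are

$$S_n(p)=(K-D_{-n}(p))^+,\qquad \pi_n(p)=\sum_{m\le S_n(p)}(v_{n,m}-p)^+ .$$

The function $\pi_n$ is upper semicontinuous, so it attains a maximum $\pi_n^*$ on $[0,1]$. Note that $\pi_n(p_W)=\sum_m(v_{n,m}-p_W)^+$ is her competitive utility.

Call $p<p_W$ a *withholding price* if $S_n(p)\ge1$ and $\pi_n(p)=\pi_n^*$ for some $n$. The set $\mathcal P$ of such prices is finite, because each is $0$ or a rival's value. Define

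$$p_E=\min(\mathcal P\cup\{p_W\}),\qquad q=\min_n v_{(-n,K)},$$

where $v_{(-n,K)}$ is the $K$-th largest value among $n$'s rivals, or $0$ if they have fewer than $K$. Then $q\le p_E\le p_W$. We also write $h=\lfloor p_W\rfloor_\delta+\delta$.

**Threshold regret.** The *flat bid* at $z\in\mathcal B$ is $(\min(z,\lfloor v_{n,m}\rfloor_\delta))_m$. Let $\Phi_n$ consist of the following maps, for $z,z'\in\mathcal B$ and $0\le s\le M$:

- $\mathrm{raise}_z$ replaces $b_{n,m}$ by $\max(b_{n,m},z)$ on every unit of value at least $z$.
- $\mathrm{cap}_z$ replaces every $b_{n,m}$ by $\min(b_{n,m},z)$.
- $\mathrm{switch}_{s,z,z'}$ moves to the flat bid at $z'$ if at most $s$ of her bids are at least $z$, and otherwise changes nothing.

Write $G_n^\phi=\mu_n(\phi(\mathbf b_n),\mathbf b_{-n})-\mu_n(\mathbf b)$ for the gain from $\phi$. The *threshold regret* is

$$R(\sigma)=\sum_n\max_{\phi\in\Phi_n}\sigma[G_n^\phi].$$

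Define $R_0(\sigma)$ in the same way using only raises and caps. Since $\mathrm{cap}_1$ is the identity, $0\le R_0\le R$. Every correlated equilibrium, and so every mixed Nash equilibrium, has $R=0$. If $\sigma$ counts the rounds of a history, $R(\sigma)$ is at most the bidders' total swap regret.

## 3. Equilibria of Pay-as-Bid Auctions

All proofs are in the appendix.

### 3.1. The Price Band

**Theorem 1 (Price Band).** *For every market and every $\varepsilon>0$ there are $\delta_0>0$ and $C$ such that, for all $\delta\le\delta_0$ and all finite measures $\sigma$,*

$$\sigma\big(\text{some winning bid lies outside }[p_E-\varepsilon,\ p_W+\varepsilon]\big)\le C\,R(\sigma).$$

At a high level, a low price leaves some bidder with an unwon unit that she values well above it. If one of her rivals holds a low winning bid, she gains by raising. Otherwise she alone holds the low winning bids and buys at most her residual supply. Below $p_E$, she then gains by switching. Both deviations can lose money in other outcomes, but those losses are controlled by the shortfall at lower levels. This gives a Grönwall inequality across price levels.

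By Lemma 1, the band also bounds the welfare loss per unit, by $2(w_0)$ with $w_0=p_W-p_E$, up to terms that vanish with $\varepsilon$, $\delta$ and the regret.

**Theorem 2 (When Prices Are Competitive).**

1. *If $\mathcal P=\emptyset$, the band in Theorem 1 is $[p_W-\varepsilon,p_W+\varepsilon]$.*
2. *Suppose $g=\pi_n^*-\pi_n(p_W)>0$ for some $n$. Every distribution $\sigma$ under which she has external regret at most $r$ satisfies $\sigma[a(p_W)]\ge g-M\delta-r$.*
3. *Take correlated equilibria on grids with $\delta\to0$. Every limit point of the lowest price in their supports belongs to $\mathcal P\cup\{p_W\}$, and to $\mathcal P$ in case 2.*

Cases 1 and 2 cover all markets except those in which a bidder is exactly indifferent to withholding. In case 2 with a single withholding price, *every* correlated equilibrium reaches down to $p_E$ in the limit, so the floor cannot be raised.

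**Example.** Let $K=M$ and $v_{n,m}=1-m/M$, the deterministic analogue of GG's uniform values. As $M\to\infty$, $p_W\to1-1/N$. Buying a share $s\le 1/N$ costs $p=1-(1-s)/(N-1)$ and earns $M\big(s(1-p)-s^2/2\big)$, which is largest at $s=1/(N+1)$. Hence $p_E\to1-N/(N^2-1)$, and the band has width $1/(N^3-N)$. It is $[5/8,\,2/3]$ for $N=3$.

### 3.2. An Explicit Bound

Raises and caps alone give the floor $q$ with explicit constants. For $q>0$, let $K+E$ be the number of values at least $q$, so that $E\ge1$. Set

$$\rho=\min\{N,\ K,\ \max(2,\lceil K/E\rceil)\}.$$

**Theorem 3 (Explicit Floor).** *For every $\sigma$ and every $z\in\mathcal B$ with $z<q-\rho\delta$,*

$$\sigma[a(z)]\le\Big(\frac{q}{q-z-\rho\delta}\Big)^{\rho}R_0(\sigma).$$

*If $R_0(\sigma)=0$, all winning bids lie in $[q-(\rho+1)\delta,\ h]$.*

The constant is polynomial in $1/(q-z-\rho\delta)$ when $N$ is bounded or when demand exceeds supply by a fixed factor. GG's sufficient condition for a pure equilibrium is that $\lfloor v_{(-n,K)}\rfloor_\delta=c:=\lfloor v_{(K)}\rfloor_\delta$ for all $n$. It gives $q\ge c$ and $h\le c+\delta$, so the band has width at most $(\rho+2)\delta$.

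## 4. Learning to Bid in a Repeated Setting

The auction is now repeated, and bidders randomize independently given the past. Play *converges to a band in the last iterate* if, almost surely, the conditional probability that some winning bid in round $t$ lies outside the band tends to zero.

### 4.1. Adding a Price Floor to a No-Regret Algorithm

**Algorithm 1.** The input is a full-information base algorithm that recommends a distribution $\alpha^t$ over bid vectors. Let $*$ denote the operation of replacing the bid vector by a fresh sample from $\alpha^t$. Put

$$J=|\Phi_n|+1,\qquad \eta_t=\frac1{M\sqrt t\,\log(t+2)},\qquad \epsilon_t=\frac1{J(t+1)^2}.$$

Let $\theta^1$ be uniform on $\Phi_n\cup\{*\}$. In round $t$:

1. Consider the Markov chain on bid vectors that draws $e\sim\theta^t$ and applies it. Submit a sample from its stationary distribution.
2. Observe the rival bids and pass them to the base algorithm. Compute the realized gain $g^t(e)$ of every $e$.
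3. Form the probability vectors $\tilde\theta\propto\theta^t\exp(\eta_tg^t)$ and $\theta^{t+1}\propto\max(\tilde\theta,\epsilon_t)$.

To carry out step 1, sample from $\alpha^t$ and apply a geometric number of maps. Their expected number is below $1/\theta^t(*)\le2Jt^2$, so each round takes expected polynomial time.

**Theorem 4 (Convergence to the Band).** *Against any rivals, the expected external regret of Algorithm 1 exceeds that of its base algorithm by $\tilde O(M\sqrt T)$. Suppose that all bidders use it, with $\varepsilon$ and $\delta$ as in Theorem 1.*

1. *In expectation, only $\tilde O(CNM\sqrt T)$ of the first $T$ rounds have a winning bid outside $[p_E-\varepsilon,p_W+\varepsilon]$.*
2. *If each $\alpha^t$ moves by $O(\eta_t)$ per round in total variation, play converges to this band in the last iterate.*

The overhead matches GG's optimal regret rate up to logarithms. Their decoupled exponential weights algorithm meets the condition in part 2 when its learning rate is proportional to $\eta_t$, because $t(\eta_t-\eta_{t+1})=O(\eta_t)$.

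Together, Theorems 2 and 4 give a sharp condition for convergence. If $\mathcal P=\emptyset$, last-iterate prices under Algorithm 1 become competitive. If some bidder strictly gains from withholding, no no-regret dynamic makes them competitive.

### 4.2. Gradient Ascent on Demand Curves

Describe a mixed strategy by $y(m,z)=\Pr(b_{n,m}\ge z)$ for grid points $0<z\le v_{n,m}$. The feasible set $\mathcal Y_n$ consists of the $[0,1]$-valued arrays that are non-increasing in both arguments. To play $y$, draw $U$ uniformly from $(0,1]$ and bid $b_{n,m}=\delta\,|\{z:y(m,z)\ge U\}|$.

Let $w_m^t(z)$ be the utility from bidding $z$ on unit $m$ in round $t$. By (1), utility is affine in $y$, with gradient $g^t(m,z)=w_m^t(z)-w_m^t(z-\delta)$. The update is the Euclidean projection

$$y^{t+1}=\mathrm{Proj}_{\mathcal Y_n}(y^t+\eta_t\hat g^t).$$

With full information, take $\hat g^t=g^t$ and $\eta_t=t^{-1/2}/\log(t+2)$.

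With bandit feedback, only the allocation is observed. Take $\eta_t=t^{-2/3}/\log(t+2)$. With probability $\xi_t=t^{-1/3}/\sqrt{\log(t+2)}$, submit instead the flat bid at a uniformly random $z\in\mathcal B$. This reveals $w^t_m(z)$ for every unit of value at least $z$. Estimate these entries by $|\mathcal B|w^t_m(z)/\xi_t$ and all others by zero, and form $\hat g^t$ from the estimates. Both versions have sublinear regret by the standard analysis (Zinkevich 2003).

**Theorem 5 (Gradient Ascent).** *Under either feedback model and from any starting point, if all bidders use gradient ascent, play converges in the last iterate to the band $[q-(\rho+1)\delta,\ h]$.*

### 4.3. Exponential Weights

Fix $\Gamma\ge1$. A history of $T$ rounds is *$\Gamma$-mean-based* if, outside at most $\Gamma$ *exceptional* rounds, every bidder plays a vector whose total utility over earlier rounds is within $\Gamma$ of the best.

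GG's full-information exponential weights algorithm with rate $\eta$ plays a vector that trails by more than $\Gamma$ with probability at most $|\mathcal B|^Me^{-\eta\Gamma}$. For $\eta$ of order $T^{-1/2}$, it therefore generates such a history with $\Gamma=\tilde O(\sqrt T)$, with probability at least $1-1/T$. Other mean-based algorithms (Braverman et al. 2018) give $\Gamma=o(T)$ with probability tending to one.

**Theorem 6 (Mean-Based Learners).** *Fix a market, a grid and $z\in\mathcal B$. There is a constant $C$ such that every $\Gamma$-mean-based history has at most $C\Gamma$ rounds with a bid above $h$, and satisfies the following.*

*(a) If $K+1$ bidders have $v_{n,1}>z$, then at most $C\Gamma$ rounds have price below $z$.*

*(b) If at least $K+M^3$ values exceed $z$ and none equals $z$, then*

$$\sum_{t:\ p(\mathbf b^t)<z}\frac1{t+\Gamma}\le C .$$

The same sum over all rounds is about $\log(T/\Gamma)$, so in (b) low prices have vanishing weight on a logarithmic time scale. For unit demand, (a) gives convergence to $p_W$ within one grid step.

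## 5. Lower Bounds

The first result shows that the exponential dependence on $K$ cannot be removed from Theorems 1 and 3.

**Proposition 1.** *Take $N=K+1$ unit-demand bidders of value 1, so that $q=p_W=1$. There is a distribution $\sigma$ with all winning bids at most $1/2+\delta$ and $R(\sigma)\le2^{-K-1}+2N\delta$.*

The second shows that the mean-based property cannot yield the floor $q$ once bidders demand two units.

**Proposition 2.** *Let $K=M=2$, let the values be $(\frac34,\frac34)$, $(1,1)$ and $(1,1)$, and let $1/\delta$ be a multiple of 12. GG's condition holds with $c=1$. Yet there are mean-based algorithms under which no winning bid ever exceeds $5/6$.*

## 6. Extension: Time Varying Valuations

Suppose that value vectors are drawn afresh in each round, independently across bidders. Each bidder sees her own values, and the maps in $\Phi_n$ are evaluated at those values. Now $\sigma$ is a joint distribution of values and bids.

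**Theorem 7 (Large Markets).** *Fix $M$, $\bar p\in(0,1)$ and $\lambda,s_0>0$. Suppose that for all $s\in(0,s_0]$ the expected number of values at least $\bar p-s$ is at least $K+\lambda Ns$, and the expected number at least $\bar p+s$ is at most $K-\lambda Ns$. There are constants $C_0$ and $C_N$ such that, for large $N$, $\Delta=C_0(\log N/N)^{1/3}$ and $\delta\le\Delta^2/C_0$,*

$$\frac1K\,\sigma\Big[\sum_{\text{winning bids } b}|b-\bar p|\Big]\le3\Delta+C_NR_0(\sigma).$$

This covers every Bayes–Nash equilibrium. It also covers time-averaged play under Algorithm 1 when its chain is built from the current values, since its threshold regret bound is then unchanged. The bidders need not know the distributions.

## 7. Concluding Remarks

Learning that controls threshold regret keeps PAB prices between the Edgeworth and Walrasian prices, and profitable withholding is the only obstacle to competitive prices.

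Our answer for *unmodified* exponential weights is partial. Theorem 6 gives little in markets with a few large bidders, including those simulated by GG. Proposition 2 shows that a proof there must use more than the mean-based property. Our last-iterate results concern prices rather than whole bid vectors, and they come without a rate. Whether a natural dynamic converges in polynomial time in every market with $\mathcal P=\emptyset$ remains open.

## References

- Ahunbay, M. Ş., and M. Bichler (2025). Semicoarse correlated equilibria and LP-based guarantees for gradient dynamics in normal-form games. arXiv:2502.20466.
- Ahunbay, M. Ş., W. Zheng, and T. Lin (2026). Gradient dynamics in first-price auctions. arXiv:2606.05108.
- Anagnostides, I., C. Daskalakis, G. Farina, M. Fishelson, N. Golowich, and T. Sandholm (2022). Near-optimal no-regret learning for correlated equilibria in multi-player general-sum games. *STOC*.
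- Anantharam, V., and P. Tsoucas (1989). A proof of the Markov chain tree theorem. *Statistics & Probability Letters* 8.
- arXiv:2612.11418 (2026). A square-root revenue shortfall in first-price auctions.
- Back, K., and J. Zender (1993). Auctions of divisible goods. *Review of Financial Studies* 6.
- Bergemann, D., B. Brooks, and S. Morris (2017). First-price auctions with general information structures. *Econometrica* 85.
- Blum, A., and Y. Mansour (2007). From external to internal regret. *JMLR* 8.
- Börgers, T. (1992). Iterated elimination of dominated strategies in a Bertrand–Edgeworth model. *Review of Economic Studies* 59.
- Brandenburger, A., A. Friedenberg, and H. J. Keisler (2008). Admissibility in games. *Econometrica* 76.
- Brânzei, S., M. Derakhshan, N. Golrezaei, and Y. Han (2023). Learning and collusion in multi-unit auctions. *NeurIPS*.
- Braverman, M., J. Mao, J. Schneider, and S. M. Weinberg (2018). Selling to a no-regret buyer. *EC*.
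- Cai, Y., C. Daskalakis, H. Luo, C.-Y. Wei, and W. Zheng (2024). On tractable Φ-equilibria in non-concave games. *NeurIPS*.
- Deng, X., X. Hu, T. Lin, and W. Zheng (2022). Nash convergence of mean-based learning algorithms in first-price auctions. *WWW*.
- Dütting, P., T. Kesselheim, and É. Tardos (2014). Mechanism with unique learnable equilibria. *EC*.
- Fabra, N., N.-H. von der Fehr, and D. Harbord (2006). Designing electricity auctions. *RAND Journal of Economics* 37.
- Feldman, M., B. Lucier, and N. Nisan (2016). Correlated and coarse equilibria of single-item auctions. *WINE*.
- Galgana, R., and N. Golrezaei (2023). Learning in repeated multi-unit pay-as-bid auctions. arXiv:2307.15193.
- Ipsen, A. B., and S. Skoulakis (2026). Revenue guarantees of no-swap-regret dynamics in first price auctions. arXiv:2606.06085.
- Kolumbus, Y., and N. Nisan (2022). Auctions between regret-minimizing agents. *WWW*.
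- Kreps, D., and J. Scheinkman (1983). Quantity precommitment and Bertrand competition yield Cournot outcomes. *Bell Journal of Economics* 14.
- Kumar, R., J. Schneider, and B. Sivan (2024). Strategically-robust learning algorithms for bidding in first-price auctions. *EC*.
- Swinkels, J. (1999). Asymptotic efficiency for discriminatory private value auctions. *Review of Economic Studies* 66.
- Zinkevich, M. (2003). Online convex programming and generalized infinitesimal gradient ascent. *ICML*.

## Appendix

### A.1. Four Lemmas

For $z\in\mathcal B$, let $L_n(z)$ count bidder $n$'s winning bids below $z$, and let $L(z)=\sum_nL_n(z)$. We use throughout that

$$a(z)-a(z-\delta)=\delta L(z),\qquad a(0)=0.\tag{2}$$

**Lemma 1 (Ceiling).** *Every bid of at least $h$ wins. Moreover $\sigma[\sum_{n,m}(b_{n,m}-h)^+]\le R_0(\sigma)$, and the welfare loss integrates to at most $2\sigma[a(h)]+R_0(\sigma)$.*

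*Proof.* At most $K$ values exceed $p_W$, so at most $K$ bids are at least $h$, and all of them win. Hence $\mathrm{cap}_h$ keeps a bidder's allocation and saves her exactly $\sum_m(b_{n,m}-h)^+$.

Likewise, $\mathrm{raise}_h$ gains at least $\sum_{m>x_n}(v_{n,m}-h)^+-a_n(h)$. Optimal welfare is at most $Kh+\sum_{n,m}(v_{n,m}-h)^+$, and realized welfare is at least $Kh+\sum_n\sum_{m\le x_n}(v_{n,m}-h)^+-a(h)$. Subtracting gives the last claim. If $h>1$, use the identity in place of both maps. ∎

**Lemma 2 (Raising).** *At every profile, with $L=L(z)$ and $L_n=L_n(z)$,*

$$G_n^{\mathrm{raise}_z}\ge\sum_{m=x_n+1}^{x_n+L-L_n}(v_{n,m}-z)^+-a_n(z).$$

*Proof.* Units already won remain won, at an extra cost of at most $a_n(z)$. Newly won units give nonnegative utility. This settles the case $L=0$.

If $L>0$, every bid of at least $z$ wins, so her rivals have exactly $K-x_n-(L-L_n)$ such bids. Her losing bids are below $z$. By (1), each unit in the displayed range with value at least $z$ is now won at price $z$. ∎

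**Lemma 3 (Safe Bid).** *If $\pi_n^*>0$, some flat bid guarantees bidder $n$ at least $\pi_n^*-M\delta$.*

*Proof.* Let $p^*<1$ maximize $\pi_n$ and let $z'=\lfloor p^*\rfloor_\delta+\delta$. Her rivals have at most $K-S_n(p^*)$ bids of at least $z'$. So the flat bid at $z'$ wins every unit $m\le S_n(p^*)$ of value at least $z'$. ∎

**Lemma 4 (One Price Level).** *Let $z\in\mathcal B$ and $\Delta,\gamma>0$ satisfy $z+\Delta<p_W$ and $M(\Delta+\delta)\le\gamma/2$. Suppose that $\pi_n(z+\Delta)\le\pi_n^*-\gamma$ whenever $S_n(z+\Delta)\ge1$. Then*

$$\sigma(p<z)\le\kappa\,\big(\sigma[a(z)]+R(\sigma)\big),\qquad\kappa=\frac1\Delta+\frac2\gamma\Big(1+\frac K\Delta\Big).$$

*Proof.* Call a bidder *unsatisfied* if she has an unwon unit of value above $z+\Delta$. More than $K$ values exceed $z+\Delta$, so someone is always unsatisfied. Let $A$ be the set of profiles in which an unsatisfied bidder has a rival with a winning bid below $z$. Let $B$ be the set of all other profiles with $p<z$.

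**Part 1: Profiles in $A$.** By Lemma 2, $\sum_nG_n^{\mathrm{raise}_z}\ge\Delta\mathbf 1_A-a(z)$. Therefore

$$\Delta\,\sigma(A)\le\sigma[a(z)]+R(\sigma).\tag{3}$$

**Part 2: The switches.** Write $s_n=S_n(z+\Delta)$. Bidder $n$ has at least $K+1-D_{-n}(z+\Delta)$ values above $z+\Delta$, so $s_n<M$. If $s_n\ge1$, let $\phi_n$ switch to her safe bid when at most $s_n$ of her bids are at least $z$. Otherwise let $\phi_n$ be the identity. When her switch is triggered, there are two cases.

- If $x_n\le s_n$, then $\mu_n\le\pi_n(z+\Delta)+M\Delta+a_n(z)$. By Lemma 3, her gain is at least $\gamma/2-a_n(z)$.
- If $x_n>s_n$, she has a winning bid below $z$. Her rivals win fewer than $K-s_n=D_{-n}(z+\Delta)$ units, so one of them is unsatisfied and the profile lies in $A$. Her gain is at least $-\mu_n$, and $\sum_n\mu_n\le K$.

**Part 3: Profiles in $B$.** Take such a profile and an unsatisfied bidder $i$. All winning bids below $z$ are hers, and there is at least one. It follows that no rival of $i$ is unsatisfied, so $1\le x_i\le K-D_{-i}(z+\Delta)=s_i$. Her losing bids are below $z$, so her switch is triggered and the first case applies.

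Combining Parts 2 and 3 gives $\sum_nG_n^{\phi_n}\ge\frac\gamma2\mathbf 1_B-K\mathbf 1_A-a(z)$. Thus

$$\tfrac\gamma2\,\sigma(B)\le K\sigma(A)+\sigma[a(z)]+R(\sigma).$$

Together with (3), this proves the lemma. ∎

### A.2. Proof of Theorem 1

We first record a gap property. Let $I\subset[0,p_W)\setminus\mathcal P$ be compact. The set $\{p\in I:S_n(p)\ge1\}$ is compact, and on it the upper semicontinuous function $\pi_n$ stays below $\pi_n^*$. Hence there is $\gamma>0$ such that

$$\pi_n(p)\le\pi_n^*-\gamma\quad\text{for all }n\text{ and }p\in I\text{ with }S_n(p)\ge1.\tag{4}$$

If $\delta\le\varepsilon/2$, Lemma 1 bounds the mass of profiles with a bid above $p_W+\varepsilon$ by $2R(\sigma)/\varepsilon$.

For the floor we may assume $p_E>\varepsilon$. Take $\gamma$ from (4) for $I=[0,p_E-\varepsilon/4]$, and set

$$\Delta=\min\Big(\frac\varepsilon4,\frac\gamma{4M}\Big),\qquad\delta_0=\min\Big(\frac\varepsilon2,\frac\gamma{4M},\frac1{2K\kappa}\Big),\qquad\bar z=\lfloor p_E-\varepsilon/2\rfloor_\delta .$$

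Lemma 4 applies to every grid point $z\le\bar z$. Put $H(z)=\sigma[a(z)]+R(\sigma)$. By (2),

$$H(z)-H(z-\delta)\le\delta K\,\sigma(p<z)\le\delta K\kappa\,H(z).$$

Since $\delta K\kappa\le1/2$, we get $H(z)\le e^{2\delta K\kappa}H(z-\delta)$. As $H(0)=R(\sigma)$, it follows that $H(\bar z)\le e^{2K\kappa}R(\sigma)$. Lemma 4 now gives $\sigma(p<\bar z)\le\kappa e^{2K\kappa}R(\sigma)$, and $\bar z\ge p_E-\varepsilon$. ∎

### A.3. Proof of Theorem 2

Part 1 is the definition of $p_E$. For part 2, Lemma 3 gives $\sigma[\mu_n]\ge\pi_n^*-M\delta-r$, while $\mu_n\le\pi_n(p_W)+a_n(p_W)$ at every profile.

For part 3, pass to a subsequence along which the lowest prices $\ell_j$ converge to $\ell$. Lemma 1 gives $\ell\le p_W$. Suppose that $\ell<p_W$ and $\ell\notin\mathcal P$. Apply (4) to a compact neighborhood $I$ of $\ell$, and choose $\Delta\le\gamma/(4M)$ with $\ell+\Delta$ in the interior of $I$.

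For large $j$, Lemma 4 applies at $z_j=\ell_j+\delta_j$. On the support, $a(z_j)\le K\delta_j\mathbf 1\{p<z_j\}$. Hence

$$0<\sigma_j(p<z_j)\le\kappa K\delta_j\,\sigma_j(p<z_j),$$

which is impossible once $\kappa K\delta_j<1$. Finally, $\ell=p_W$ would force $\sigma_j[a(p_W)]\to0$, which part 2 excludes when $g>0$. ∎

### A.4. Proof of Theorem 3

Fix a profile and a grid point $z\le q$. Let $u_n$ count bidder $n$'s unwon units of value at least $q$. Then $\sum_nu_n\ge E$. The rivals of any bidder $i$ have at least $K$ such values and win $K-x_i$ units, so $\sum_{n\ne i}u_n\ge x_i\ge L_i$.

Put $X=\sum_n\min(u_n,L-L_n)$, and let $i$ maximize $L_i$. Since $L-L_n\ge L_i$ for $n\ne i$,

$$X\ge L_i\ge L/\min(N,K).$$

If $L_i\ge L/2$, this gives $X\ge L/2$. Otherwise every $L-L_n$ exceeds $L/2$, so $X\ge\min(E,L/2)$. Because $L\le K$, in all cases $X\ge L/\rho$. Lemma 2 now yields

$$\sum_nG_n^{\mathrm{raise}_z}\ge\frac{q-z}{\rho}L(z)-a(z).\tag{5}$$

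Let $H(z)=\sigma[a(z)]+R_0(\sigma)$. By (2) and (5), $H(z)-H(z-\delta)\le\rho\delta H(z)/(q-z)$. For $z=k\delta<q-\rho\delta$, the resulting product telescopes:

$$H(z)\le R_0(\sigma)\prod_{j=1}^k\frac{q-j\delta}{q-(j+\rho)\delta}=R_0(\sigma)\prod_{j=1}^\rho\frac{q-j\delta}{q-z-j\delta}.$$

This proves the bound. For the last claim, take the largest such $z$ and use Lemma 1. ∎

### A.5. Proof of Theorem 4

**Lemma 5.** *Let $f_t\in[0,1]$ be adapted and let $d_t=f_{t+1}-f_t$. Suppose that $\sum\eta_t=\infty$, $\sum\eta_t\mathbb Ef_t<\infty$, $\mathbb E[|d_t|\mid\text{past}]=O(\eta_t)$ and $\sum\mathbb Ed_t^2<\infty$. Then $f_t\to0$ almost surely.*

*Proof.* We have $\sum\mathbb E|f_{t+1}^2-f_t^2|\le\sum\mathbb E[2f_t|d_t|+d_t^2]<\infty$, so $f_t$ converges almost surely. Since $\sum\eta_tf_t<\infty$ almost surely, the limit is zero. ∎

**Part 1: Regret.** By stationarity, $\langle\theta^t,g^t\rangle$ has conditional mean zero given the past and the current rival bids.

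Let $\ell_t(e)=-\log\theta^t(e)$. The second normalization in step 3 divides by a number in $[1,1+J\epsilon_t]$, so $0\le\ell_t(e)\le\log(2Jt^2)$. Since $|\eta_tg^t(e)|\le1$, the inequality $\exp(y)\le1+y+y^2$ gives

$$\eta_t\big(g^t(e)-\langle\theta^t,g^t\rangle\big)\le\ell_t(e)-\ell_{t+1}(e)+\eta_t^2M^2+J\epsilon_t.\tag{6}$$

Divide by $\eta_t$, sum by parts and take expectations:

$$\sum_{t\le T}\mathbb Eg^t(e)\le\frac{\log(2JT^2)}{\eta_T}+\sum_{t\le T}\Big(\eta_tM^2+\frac{J\epsilon_t}{\eta_t}\Big)=\tilde O(M\sqrt T).$$

Taking $e=*$ proves the external regret claim. Theorem 1, applied to $\sum_{t\le T}\mathrm{Law}(\mathbf b^t)$, proves part 1.

**Part 2: Last iterate.** Summing (6) directly shows that $\sum_{t\le T}\eta_t\mathbb Eg^t(e)$ is bounded above uniformly in $T$. Let $f_t$ be the conditional probability of leaving the band in round $t$. Theorem 1, applied to $\sum_{t\le T}\eta_t\mathrm{Law}(\mathbf b^t)$, gives $\sum\eta_t\mathbb Ef_t<\infty$.

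It remains to show that $|f_{t+1}-f_t|=O(\eta_t)$. Each weight $\theta^t(e)$ changes by a factor $\exp(O(\eta_t))$ per round. This includes the truncation in step 3, because $\epsilon_t\le\epsilon_{t-1}\le(1+J\epsilon_{t-1})\theta^t(e)$.

We use the Markov chain tree theorem (Anantharam and Tsoucas 1989). In a finite chain with one recurrent class, the stationary probability of a state is proportional to the sum, over spanning trees directed toward it, of the product of their transition probabilities. For fixed $\alpha^t$, these sums are polynomials in $\theta^t$ with nonnegative coefficients and fixed degree. The change in $\theta^t$ therefore moves the stationary distribution by $O(\eta_t)$.

For fixed $\theta^t$, the stationary distribution is the image of $\alpha^t$ under a Markov kernel. So the change in $\alpha^t$ also moves it by $O(\eta_t)$. Lemma 5 completes the proof. ∎

### A.6. Proof of Theorem 5

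In the coordinates $y$, $\mathrm{raise}_z$ sets $y(m,z')=1$ for $z'\le z\le v_{n,m}$, and $\mathrm{cap}_z$ sets $y(m,z')=0$ for $z'>z$. Each operation maps $\mathcal Y_n$ into itself and is the Euclidean projection $Q$ onto a face of $\mathcal Y_n$.

Let $\Psi(y)=\frac12\|y-Qy\|^2$. Projection onto $\mathcal Y_n$ is nonexpansive, so

$$\Psi(y^{t+1})\le\tfrac12\|y^t+\eta_t\hat g^t-Qy^t\|^2=\Psi(y^t)-\eta_t\langle\hat g^t,Qy^t-y^t\rangle+\tfrac12\eta_t^2\|\hat g^t\|^2 .$$

The estimate $\hat g^t$ is unbiased. Hence the expectation of the inner product equals the expected gain of the deviation, up to an error of $2M\xi_t$ from exploration (take $\xi_t=0$ under full information).

Under full information $\|\hat g^t\|=O(1)$. Under bandit feedback, the conditional means of $\|\hat g^t\|$ and $\|\hat g^t\|^2$ are $O(1)$ and $O(1/\xi_t)$. Our step sizes make both $\sum\eta_t^2\mathbb E\|\hat g^t\|^2$ and $\sum\eta_t\xi_t$ finite.

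Thus $R_0(\sum_{t\le T}\eta_t\mathrm{Law}(\mathbf b^t))$ is bounded uniformly in $T$. A price below a grid point $z$ gives $a(z)\ge\delta$, and a bid above $h$ exceeds it by at least $\delta$. So Theorem 3 and Lemma 1 give $\sum\eta_t\mathbb Ef_t<\infty$, where $f_t$ is the conditional probability of leaving the band.

Coupling consecutive strategies through the same $U$ shows that

$$|f_{t+1}-f_t|\le\sum_n\|y_n^{t+1}-y_n^t\|_1+N|\xi_{t+1}-\xi_t|.$$

The moment bounds above verify the remaining hypotheses of Lemma 5. ∎

### A.7. Proof of Theorem 6

A vector with a bid above $h$ loses at least $\delta$ to its cap in every round. After round $\Gamma/\delta+1$, it is therefore played only in exceptional rounds. This proves the ceiling.

Call a profile or a round *low* if its price is below $z$. In a low profile, at most $K-1$ bids are at least $z$.

**Part 1: Statement (a).** Call the $K+1$ given bidders *strong*. List the pairs $(n,\beta)$, with $n$ strong and $\beta<z$ on the grid, from lowest to highest rank. Let $Z(t)$ count the rounds up to $t$ that are low or exceptional.

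We construct times $0=\tau_0\le\tau_1\le\dots\le T$ with $Z(\tau_r)=O(\Gamma)$ and the following property. After $\tau_r$, no strong bidder's first bid is among the first $r$ pairs, except in exceptional rounds. After the last of these times, every non-exceptional round has $K+1$ bids of at least $z$, which proves (a).

Let $(n,\beta)$ be the $r$-th pair and let $\mathbf c$ be a vector of bidder $n$ with first bid $\beta$. In non-exceptional rounds after $\tau_{r-1}$, the other $K$ strong bidders outrank $\beta$, so $\mathbf c$ would win nothing.

Let $s\le\tau_{r-1}$ be the last round that is neither low nor exceptional and in which $\mathbf c$ would have won a unit. In that round her rivals had at most $K-1$ bids of at least $z$, so her own first bid was at least $z$. Let $\mathbf c'$ be the vector she played, with any bid equal to $v_{n,1}$ lowered by $\delta$. This change never reduces her utility. If there is no such round, let $s=0$ and let $\mathbf c'$ be the flat bid at $z$.

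The vector $\mathbf c'$ trails $\mathbf c$ by at most $\Gamma+M$ through round $s$. Its first bid lies in $[z,v_{n,1})$, so it earns at least a constant $\zeta>0$ in every low round. After round $s$, the vector $\mathbf c$ earns something in at most $Z(\tau_{r-1})+\Gamma$ rounds. So before any round $t>\tau_{r-1}$, the lead of $\mathbf c'$ over $\mathbf c$ is at least

$$\zeta\big(Z(t-1)-Z(\tau_{r-1})-\Gamma\big)-\Gamma-M\big(1+Z(\tau_{r-1})+\Gamma\big).$$

This exceeds $\Gamma$ once $Z(t-1)$ reaches a large enough multiple of $\Gamma$, which does not depend on $\mathbf c$. Let $\tau_r$ be the first time $Z$ reaches that multiple, or $T$ if it never does.

**Part 2: Admissible sets contain no low profile.** Call a set $\Sigma$ of profiles *admissible* if no vector used in $\Sigma$ has an alternative that is weakly better against the rival bids of every profile in $\Sigma$ and strictly better against one. Under the hypothesis of (b), suppose that an admissible $\Sigma$ contains a low profile $\mathbf b^*$.

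Let $d_n$ count bidder $n$'s values above $z$, so that $\sum_nd_n\ge K+M^3$. Let $y_n$ count her bids of at least $z$ in $\mathbf b^*$. No value equals $z$, so $y_n\le d_n$. Put $s=K-\sum_ny_n\ge1$.

Call an amount *viable* for a unit if it wins that unit against the rival bids of some profile in $\Sigma$. The profile $\mathbf b^*$ shows that $z$ is viable for every first unit. In any vector, the viable bids form an initial segment, say of length $k$. Call bidder $n$ *stalled* if $k<d_n$.

A stalled bidder has $k\ge1$, and $\min(b_{n,k},z)$ is not viable for her unit $k+1$. Otherwise she could raise her bid on that unit, which never wins, to a viable amount below its value (to $z$ if $k=0$). That would contradict admissibility.

Consider the lowest-ranked viable bid appearing in $\Sigma$, and let $i$ be its owner. In some $\mathbf b\in\Sigma$, at most $K-1$ bids of $i$'s rivals outrank it. All their viable bids outrank it. Writing $k_n$ for the number of viable bids of $n$ in $\mathbf b$, we get

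$$\sum_{n\ne i}k_n\le K-1.\tag{7}$$

The stalled rivals of $i$ in $\mathbf b$ are of two types.

*Type 1: $b_{n,k_n}\le z$.* This amount is not viable for unit $k_n+1$, so at least $K-k_n$ rival bids outrank it. Its overall position in $\mathbf b$ is therefore at least $K$. Its position is also at most $K-1+M$, since it and every bid above it either belong to $i$ or are among the at most $K-1$ rival bids just mentioned. So there are at most $M$ bidders of this type. Each has $k_n-y_n\ge1-M$.

*Type 2: $b_{n,k_n}>z$.* Now $z$ is not viable for unit $k_n+1$. In $\mathbf b^*$, her rivals therefore have at least $K-k_n$ bids of at least $z$. This gives $k_n-y_n\ge s$.

Bidders who are not stalled have $k_n\ge d_n\ge y_n$. If there are $j$ bidders of type 2, then (7) gives

$$sj-M(M-1)\le\sum_{n\ne i}(k_n-y_n)\le s-1+M,$$

so $j\le M^2$. Each stalled bidder has $d_n-k_n\le M-1$. Consequently

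$$\sum_nd_n\le M+(K-1)+(M-1)(M+M^2)=K+M^3-1,$$

a contradiction.

**Part 3: Statement (b).** We prove the following by induction on $k$, for every $\Lambda\ge0$. There is a constant $f(k,\Lambda)$ such that, if $|\Sigma|=k$ and at most $\Lambda(t_0+\Gamma)$ rounds of $(t_0,t_2]$ lie outside $\Sigma$, then $\sum1/(t+\Gamma)\le f(k,\Lambda)$ over the low rounds of $(t_0,t_2]$. Taking all profiles, $\Lambda=t_0=0$ and $t_2=T$ gives (b).

If $\Sigma$ has no low profile, the sum is at most $\Lambda$. Otherwise $\Sigma$ is not admissible. Some vector $\mathbf c$, used in a profile $\mathbf b'\in\Sigma$, then has an alternative $\mathbf c'$ that is weakly better throughout $\Sigma$ and strictly better at some $\mathbf b''\in\Sigma$. The strict gain is at least $\zeta'$, the smallest positive utility difference in the game.

Put $\Lambda'=(M(\Lambda+1)+1)/\zeta'$. Let $t_1$ be the first time at which $\mathbf b''$ has occurred more than $\Lambda'(t_0+\Gamma)$ times after $t_0$, or $t_2$ if this does not happen by $t_2$.

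In $(t_0,t_1]$, at most $(\Lambda+\Lambda'+1)(t_0+\Gamma)$ rounds lie outside $\Sigma\setminus\{\mathbf b''\}$. In $(t_1,t_2]$, the lead of $\mathbf c'$ over $\mathbf c$ exceeds

$$\zeta'\Lambda'(t_0+\Gamma)-Mt_0-M\Lambda(t_0+\Gamma)\ge\Gamma,$$

so $\mathbf b'$ occurs only in exceptional rounds. At most $(\Lambda+1)(t_1+\Gamma)$ rounds of that interval therefore lie outside $\Sigma\setminus\{\mathbf b'\}$. The sum is at most $f(k-1,\Lambda+\Lambda'+1)+f(k-1,\Lambda+1)$. ∎

### A.8. Proof of Proposition 1

Let $Z$ have distribution function $F(y)=(2(1-y))^{-K-1}$ on $[0,1/2]$, with an atom at zero. For $y\in[0,1]$,

$$(1-y)F(y)-K\int_0^yF\le2^{-K-1},$$

with equality up to $y=1/2$, after which the left side decreases.

Put $Z'=\lfloor Z\rfloor_\delta$. A uniformly random bidder bids $Z'$ and loses. The others bid $Z'+\delta$ and win. A cap gains at most $\delta$.

Every other deviation has the form "if my bid is below $z$, bid $z'$", possibly with $z=\infty$. Let $y=\min(z,z')$. As the loser, the bidder gains at most $(1-y)\mathbf 1\{Z'<y\}$. As a winner, she gains at most

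$$\delta-(z'-Z')^+\mathbf 1\{Z'+\delta<z\}\le2\delta-(y-Z)^+ .$$

Her expected gain is therefore at most $\frac1N\big((1-y)F(y)-K\int_0^yF\big)+2\delta$. Summing over bidders proves the claim. ∎

### A.9. Proof of Proposition 2

Let $Y$ and $Y'$ be grid-valued random variables in $[3/4,5/6]$ such that, for grid points $z$ in that interval,

$$\Pr(Y\le z)=\frac1{4(1-z)}-\frac12,\qquad\Pr(Y'<z)=\frac1{2(1-z)}-2 .$$

Consider this distribution of profiles.

| Probability | Bidder 1 | Bidder 2 | Bidder 3 |
|---|---|---|---|
| $2/3$ | $(3/4,1/2)$ | $(Y,Y)$ | $(0,0)$ |
| $1/3$ | $(0,0)$ | $(1/2,0)$ | $(Y',Y')$ |

We check that every vector used is a best response to the distribution of rival bids. Bidder 1 can never win, so all her vectors are optimal.

For bidder 2, an amount $z\ge3/4$ on either unit earns $(1-z)(\frac23+\frac13\Pr(Y'<z))$. This equals $1/6$ on $[3/4,5/6]$ and is smaller above. Below $3/4$, her second unit earns nothing and her first earns at most $1/3$, with equality at $1/2$. Her best utility is thus $1/3$, and all her vectors attain it.

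For bidder 3, an amount $z\ge1/2$ on either unit earns $(1-z)(\frac13+\frac23\Pr(Y\le z))\le1/6$, with equality on $[3/4,5/6]$. Below $1/2$, her second unit earns nothing and her first earns $(1-z)/3$. Again all her vectors attain the optimum $1/3$.

The probabilities are rational, so a periodic schedule realizes them. Along it, each scheduled vector trails the best in hindsight by at most a constant $\Gamma$. Let each bidder follow the schedule when this holds, and otherwise play the best vector in hindsight. These algorithms are mean-based against any rivals, and together they follow the schedule forever. ∎

### A.10. Proof of Theorem 7

Let $q'=\bar p-\Delta$, $E=\lambda N\Delta/2$ and $\rho=\max(2,\lceil K/E\rceil)$. For large $N$ we have $E\ge M$ and $\rho\le C_1/\Delta$, where $C_1$ depends only on $M$ and $\lambda$.

By Hoeffding's inequality, each of the following events fails with probability at most $\beta=\exp(-\lambda^2N\Delta^2/(2M^2))$:

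- at least $K+E$ values are at least $q'$;
- at most $K$ values are at least $\bar p+\Delta$.

On the first event, every bidder's rivals have at least $K$ values of at least $q'$, so the proof of (5) applies with $q'$ in place of $q$. Off that event, (5) holds after subtracting $K$ from its right side. The recursion of Section A.4 therefore holds with $R_0(\sigma)+K\beta$ in place of $R_0(\sigma)$. Take $C_0\ge2C_1$, so that $\rho\delta\le\Delta/2$. For $z=\lfloor\bar p-2\Delta\rfloor_\delta$ we obtain

$$\sigma[a(z)]\le(2/\Delta)^\rho\big(R_0(\sigma)+K\beta\big).$$

Let $h'$ be the smallest grid point at least $\bar p+\Delta$. On the second event, the gains from $\mathrm{cap}_{h'}$ sum to the total excess of winning bids over $h'$, as in Lemma 1. Off that event they sum to at least $-K$. The expected excess is therefore at most $R_0(\sigma)+2K\beta$.

Finally, for large $N$,

$$(2/\Delta)^\rho\le\exp\Big(\frac{C_1\log N}\Delta\Big),\qquad\beta=\exp\Big(-\frac{\lambda^2C_0^3\log N}{2M^2\Delta}\Big).$$

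For large $C_0$, their product is at most $1/N$. The average distance of a winning bid from $\bar p$ is then at most $2\Delta+\delta+3/N+2(2/\Delta)^\rho R_0(\sigma)$. This proves the theorem with $C_N=2(2/\Delta)^{C_1/\Delta}$. ∎
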